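\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\LL{\mathcal{L}}
\def\ep{\epsilon}
\def\de{\delta}
\def\la{\lambda}
\def\si{\sigma}
\def\dist{{\rm dist}}

\begin{document}

\title{The Critical Dimension for Bounded Width and Regularity\\ of Fronts in Nonlocal Dispersal Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Zlato\v{s} proved that ignition fronts in arbitrary heterogeneous media keep a bounded width under classical diffusion if $d\le3$, and need not do so if $d\ge4$. We settle the corresponding problem for nonlocal dispersal. For an isotropic unimodal L\'evy operator with finite first moment and symbol $\Psi$, solutions have bounded width in every pure ignition medium if and only if $\int_0^1r^{d-2}\Psi(r)^{-1}dr=\infty$. The last admissible dimension is thus $3$ for kernels of finite variance, and $2$ for $(-\Delta)^s$ with $\frac12<s<1$. For the convolution equation, which has no smoothing effect, the same condition decides space regularity. If it holds, solutions with Lipschitz data in Lipschitz media remain uniformly Lipschitz, however steep the reaction is. If it fails, there is a smooth medium in which no spreading solution with compactly supported data has a uniform modulus of continuity. The proofs rest on an estimate of the time that a fixed site spends in the reaction zone.

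\tableofcontents

\section{Introduction}

The advance of a flame or a population through a heterogeneous medium is often described by
\begin{equation}\label{eqn-local}
u_t=\Delta u+f(x,u),\quad t>0,\ x\in\R^d,
\end{equation}
where $0\le u\le1$ and $f$ is of ignition type. One expects the regions $u\approx0$ and $u\approx1$ to be separated by a layer of bounded width. In homogeneous and periodic media, this layer is described by traveling and pulsating fronts (see \cite{AW,BH02}). In disordered media with $d=1$, it is described by transition fronts (see \cite{BH12,MRS10,NR,Zl13}). For $d\ge2$, the question was answered by Zlato\v{s} \cite{Zl17}: the width stays bounded if $d\le3$, and there are counterexamples if $d\ge4$. His theorem underlies the homogenization results in \cite{LinZl,ZhZl22}.

If the dispersal has long range, \eqref{eqn-local} is replaced by
\begin{equation}\label{eqn-conv}
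u_t=J*u-u+f(x,u),\quad t>0,\ x\in\R^d,
\end{equation}
where $J$ is a probability density, or by an equation with fractional diffusion. We refer to \cite{BFRW,GH,MRS14,ZhZl23} for fronts and propagation rates, to \cite{CDM,LimZl} for heterogeneous KPP media, to \cite{SS-ig} for time heterogeneous ignition media on the line, and to \cite{GLL,Hu} for recent work in several dimensions. To our knowledge, it has remained open whether solutions of these equations have bounded width in disordered media in any dimension $d\ge2$. The method of \cite{Zl17} uses parabolic compactness, which \eqref{eqn-conv} lacks, and exponential barriers, which are not available for heavy tails.

A related problem is whether solutions of \eqref{eqn-conv} stay regular in space. This is elementary if $\sup f_u<1$. Without that restriction, even stationary solutions may be discontinuous (see \cite{BFRW}). Shen and Shen \cite{SS} found a way around it for transition fronts on the line. They fix $x$ and regard the equation for a difference quotient as an ODE in $t$. This ODE amplifies only between the first and the last time at which $x$ belongs to the reaction zone, and the time between the two is bounded. In \cite{SS}, that bound comes from the bounded width, which is part of the definition of a transition front.

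In this paper, we make the residence time of \cite{SS} the main unknown. We estimate it directly, in any dimension, and deduce both the bounded width and the regularity. We consider
\begin{equation}\label{main-eqn}
u_t=\LL u+f(x,u),\quad t>0,\ x\in\R^d,\qquad u(0,\cdot)=u_0,
\end{equation}
where
\[
\LL u(x)=a\Delta u(x)+\frac12\int_{\R^d}\big[u(x+y)+u(x-y)-2u(x)\big]J(y)dy,
\]
under the following two hypotheses.

\begin{itemize}
\item[\bf(H1)] $a\ge0$, and $J\ge0$ is a nonincreasing function of $|y|$ with $\int_{\R^d}\min\{|y|,|y|^2\}J(y)dy<\infty$. Moreover, $\LL\ne0$.

\item[\bf(H2)] $f:\R^d\times[0,1]\to[0,\infty)$ is Borel measurable and $K$-Lipschitz in $u$. There are constants $0<\theta_0\le\theta_1<\theta_2<1$, a function $\theta:\R^d\to[\theta_0,\theta_1]$ and a nondecreasing function $\gamma:(0,1)\to(0,\infty)$ such that, for every $x$,
\begin{itemize}
\item $f(x,u)=0$ for $u\in[0,\theta(x)]\cup\{1\}$;
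\item $f(x,u)\ge\gamma(\min\{u-\theta(x),1-u\})$ for $u\in(\theta(x),1)$;
\item $f(x,\cdot)$ is nonincreasing on $[\theta_2,1]$.
\end{itemize}
\end{itemize}

Hypothesis (H1) covers the Laplacian, the operators $-(-\Delta)^s$ with $\frac12<s<1$, and the operator in \eqref{eqn-conv} for radially nonincreasing kernels with finite first moment. The moment condition is natural, since for $s\le\frac12$ ignition traveling waves do not exist (see \cite{GH}). Hypothesis (H2) describes pure ignition reactions with variable ignition temperature. It imposes no structure in $x$ and no smallness on $K$. We call a constant \emph{universal} if it depends only on $d,\LL,K,\theta_0,\theta_1,\theta_2,\gamma$ and on the parameters named in the statement at hand.

\begin{defn}\label{defn}
Let $u_0:\R^d\to[0,1]$ be Borel measurable with $S:=\{u_0>0\}\ne\emptyset$. Suppose that $S$ is bounded or that $\sup u_0<1$. The solution $u$ of \eqref{main-eqn} is called {\rm propagating} if $u(t,\cdot)\to1$ uniformly on $S$ as $t\to\infty$. For $\ep\in(0,\frac12)$, the {\rm width} of a solution at time $t$ is
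\[
W_\ep(t)=\sup\Big\{\dist\big(x,\{u(t,\cdot)\ge1-\ep\}\big)\ \Big|\ u(t,x)\ge\ep\Big\}.
\]
\end{defn}

This notion of width is that of \cite{Zl17}. Every spreading solution with compactly supported data is propagating. By Theorem \ref{thm-spread} below, so is the solution starting from $\la\mathbf 1_S$, where $\la\in(\theta_1,1)$ and $S$ is a half-space or any Borel union of sufficiently large balls.

The answer to both problems depends on the symbol
\[
\Psi(|\xi|)=a|\xi|^2+\int_{\R^d}(1-\cos\xi\cdot y)J(y)dy
\]
through the following condition.

\begin{itemize}
\item[\bf(H3)] $\displaystyle\int_0^1\frac{r^{d-2}}{\Psi(r)}dr=\infty$.
\end{itemize}

For $d\ge2$, this is the Chung--Fuchs criterion for recurrence of the dispersal process projected onto a hyperplane. By (H1), $\Psi(r)=o(r)$ as $r\to0$, and $\Psi(r)/\min\{r^2,1\}$ is bounded away from zero. Hence:
\begin{itemize}
\item[(i)] if $d\le2$, then (H3) always holds;
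\item[(ii)] if $d=3$, then (H3) holds when $\int|y|^2J<\infty$; when $J(y)\asymp|y|^{-3-\alpha}$ at infinity with $\alpha>1$, it holds exactly for $\alpha\ge2$, so it fails for fractional diffusion;
\item[(iii)] if $d\ge4$, then (H3) never holds.
\end{itemize}

Our first result gives the bounded width.

\begin{thm}\label{thm-width}
Suppose (H1)-(H3). There is a universal $c_0>0$, and for each $\ep\in(0,\frac12)$ there are universal $\ell_\ep,T_\ep$, such that every propagating solution $u$ has the following properties for some $t_\ep=t_\ep(u)$:
\begin{itemize}
\item[\rm(i)] $W_\ep(t)\le\ell_\ep$ for $t\ge t_\ep$;
\item[\rm(ii)] if $t\ge t_\ep$ and $u(t,x)\ge\ep$, then $u(t+s,y)\ge1-\ep$ whenever $s\ge T_\ep+|y-x|/c_0$;
\item[\rm(iii)] $\sup_{s\ge0,\,x\in\R^d}[u(t,x)-u(t+s,x)]\to0$ as $t\to\infty$.
\end{itemize}
\end{thm}

Note that $\ell_\ep$ and $T_\ep$ depend neither on the particular medium nor on the initial datum. For $\LL=\Delta$, Theorem \ref{thm-width} gives another proof of a version of the theorem in \cite{Zl17}, where wider classes of data and reactions are treated. We claim no novelty in that case.

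We say that we are in the \emph{convolution case} if $a=0$, $J$ is bounded and $\int J=1$. Then \eqref{main-eqn} is \eqref{eqn-conv}.

\begin{thm}\label{thm-regularity}
Suppose (H1)-(H3) in the convolution case, and let $f$ be $K$-Lipschitz in $x$ as well. For every propagating solution, there is $C>0$ such that
\begin{equation}\label{lipschitz}
|u(t,x)-u(t,y)|\le C\big(|x-y|+e^{-t}|u_0(x)-u_0(y)|\big),\quad t\ge0,\ x,y\in\R^d.
\end{equation}
If $u_0$ is Lipschitz, then $\limsup_{t\to\infty}\|\nabla u(t,\cdot)\|_\infty$ is bounded by a universal constant.
\end{thm}

Estimate \eqref{lipschitz} restores the compactness that the equation does not provide. One consequence is the following.

\begin{cor}\label{cor-entire}
Under the assumptions of Theorem \ref{thm-regularity}, equation \eqref{eqn-conv} has a Lipschitz solution on $\R\times\R^d$ such that $\sup_{t\in\R}W_\ep(t)<\infty$ for every $\ep\in(0,\frac12)$. It tends to $0$ as $t\to-\infty$ and to $1$ as $t\to\infty$, locally uniformly in $x$.
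\end{cor}

Our last result shows that (H3) is necessary for both conclusions.

\begin{thm}\label{thm-sharp}
Suppose (H1), and suppose that (H3) fails. For each $\theta\in(0,1)$, there are $\ep,\de>0$ and a smooth $f$ with bounded derivatives, satisfying (H2) with $\theta(x)\equiv\theta$, such that every propagating solution with compactly supported data has the following properties:
\begin{itemize}
\item[\rm(i)] $\liminf_{t\to\infty}W_\ep(t)/t>0$;
\item[\rm(ii)] in the convolution case, $\limsup_{t\to\infty}\sup_{|x-y|\le\eta}|u(t,x)-u(t,y)|\ge\de$ for every $\eta>0$.
\end{itemize}
\end{thm}

For a bounded kernel of finite variance satisfying (H1), uniform regularity in all smooth ignition media therefore holds in $\R^3$ and fails in $\R^4$. This has no counterpart for \eqref{eqn-local}.

Let us describe the proof of Theorem \ref{thm-width}. To each unit cube we attach an ignition time and a burning time, which play the roles of the first and last times in \cite{SS}. A cube can ignite only after another one has ignited in a narrow backward cone. This produces a chain of cubes. If the residence time of the first cube is large and maximal along the chain, then the $k$-th cube lies within distance $O(k)$ of it, and many of the cubes release heat together for a long time. Under (H3), this heat would raise $u$ above $1$.

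Three ideas come from \cite{Zl17}: to compare the slow advance of weak reactions with the advance of the burnt region, to use the infinite potential of a line in $\R^3$, and to build a counterexample along a cylinder. Sliding in time is taken from \cite{BH12,Zl17}. The chain argument below needs neither compactness nor exponential moments.

In Section \ref{sec-prop}, we establish lower propagation estimates. Section \ref{sec-res} contains the bound on the residence time. We prove Theorem \ref{thm-width} in Section \ref{sec-width}, Theorem \ref{thm-regularity} and Corollary \ref{cor-entire} in Section \ref{sec-reg}, and Theorem \ref{thm-sharp} in Section \ref{sec-sharp}. The facts that we need about the dispersal process are collected in Appendix \ref{app}.

\section{Propagation estimates}\label{sec-prop}

In this section, we assume (H1) and (H2). All balls $B_r(x)$ are closed, and $B_r=B_r(0)$. Let $X_t$ be the L\'evy process generated by $\LL$, with $X_0=0$. We write $P_t$ both for its law and for convolution with that law. As recalled in Appendix \ref{app},
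\[
P_t=\alpha_t\de_0+p_t(|y|)dy,\quad t>0,
\]
where $p_t$ is positive and nonincreasing, and $\alpha_t\to0$ as $t\to\infty$.

A solution of \eqref{main-eqn} is a Borel function with values in $[0,1]$ which satisfies
\[
u(t)=P_tu_0+\int_0^tP_{t-s}f(\cdot,u(s))ds
\]
at every point. Picard iteration gives existence, uniqueness and the comparison principle. In the convolution case, $u$ is $C^1$ in $t$ and satisfies \eqref{eqn-conv} at every point.

Let $v$ be a bounded solution, in the same sense, of $v_t=\LL v+bv+F$ with bounded Borel $b$ and $F$. By the Feynman--Kac formula and the strong Markov property,
\begin{equation}\label{FK}
v(t,x)=\E\Big[e_\si\, v(t-\si,x+X_\si)+\int_0^\si e_sF(t-s,x+X_s)ds\Big]
\end{equation}
for every stopping time $\si\le t$, where $e_s=\exp\int_0^sb(t-r,x+X_r)dr$. Since $0\le f\le K\min\{u,1-u\}$, we obtain
\begin{equation}\label{linear}
P_su(t)\le u(t+s)\le e^{Ks}P_su(t),\qquad 1-u(t+s)\ge e^{-Ks}P_s(1-u(t)).
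\end{equation}

In the next two lemmas, $g:[0,1]\to[0,\infty)$ is Lipschitz with $g(0)=g(1)=0$, and $\Xi(s;\mu)$ solves $\Xi'=g(\Xi)$, $\Xi(0)=\mu$. The constants depend on $\LL$, $g$ and the stated parameters, but not on $f$.

\begin{lem}\label{lem-ode}
For $T,\de>0$, there is $\rho$ with the following property. If $f\ge g$ on $B_\rho(x)\times[0,1]$ and $u(t)\ge\mu$ on $B_\rho(x)$, then $u(t+s,x)\ge\Xi(s;\mu)-\de$ for $s\in[0,T]$.
\end{lem}
\begin{proof}
The function $v(s)=u(t+s)-\Xi(s;\mu)$ solves $v_s=\LL v+bv+F$ with $|b|\le{\rm Lip}\,g$ and $F=f(\cdot,u)-g(u)$. Both $v(0)$ and $F$ are bounded below in terms of $g$, and are nonnegative on $B_\rho(x)$. By \eqref{FK}, $v(s,x)\ge-C\,\Pr(\sup_{r\le T}|X_r|>\rho)$ with $C=C(g,T)$.
\end{proof}

\begin{lem}\label{lem-step}
Suppose $g(\la)>0$. There are $R_g,\rho_g,T_g>0$ with the following property. Call $x$ {\rm lit at time $t$} if $u\ge\la$ on $[t,t+T_g]\times B_{R_g}(x)$. If $x$ is lit at time $t$ and $f\ge g$ on $B_{\rho_g}(x)\times[0,1]$, then every point of $B_1(x)$ is lit at every time $t'\ge t+T_g$.
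\end{lem}
\begin{proof}
Choose $\mu\in(0,\la)$ and $s_1>0$ with $\Xi(s_1;\mu)>\la$. Let $\rho$ be given by Lemma \ref{lem-ode} for $T=s_1$ and $\de=\Xi(s_1;\mu)-\la$. By Lemma \ref{lem-hit}, there are $R_g$ and $s_2$ such that the process started at any point of $B_{R_g+\rho+1}(x)$ enters $B_{R_g}(x)$ by time $s_2$ with probability at least $\mu/\la$. Set $\rho_g=R_g+\rho+1$ and $T_g=s_1+s_2$.

Suppose that $u\ge\la$ on $[t',t'+s_2]\times B_{R_g}(x)$. Stopping at the entrance time in \eqref{FK} and using $f\ge0$, we find $u(t'+s_2)\ge\mu$ on $B_{\rho_g}(x)$. Hence $u(t'+T_g)\ge\la$ on $B_{R_g+1}(x)$. Induction over time steps of length $s_1$ gives $u\ge\la$ on $[t+T_g,\infty)\times B_{R_g+1}(x)$.
\end{proof}

\begin{thm}\label{thm-spread}
There are universal $c_0,\ep_0\in(0,\infty)$ with $\ep_0<\frac12$, and universal $R(\la)$ for $\la\in(\theta_1,1)$, such that the following holds. Suppose that either
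\begin{itemize}
\item[\rm(i)] $u(t)\ge\la$ on $B_{R(\la)}(x)$, or
\item[\rm(ii)] $t\ge1$ and $u(t,x)\ge1-\ep_0$.
\end{itemize}
Then, for every $\ep>0$, we have $u(t+s,y)\ge1-\ep$ whenever $s\ge T+|y-x|/c_0$. Here $T$ is a universal constant depending on $\ep$, and in case {\rm(i)} on $\la$.
\end{thm}
\begin{proof}
Let $g(u)$ be the infimum of $f(x,u)$ over all $x$ and all $f$ satisfying (H2) with the given constants and $\gamma$. It is $K$-Lipschitz and positive on $(\theta_1,1)$. Apply Lemma \ref{lem-step} at the level $\la_0=\frac{1+\theta_1}2$, and set $c_0=1/T_g$.

(i) We have $\Xi(s;\la)\to1$ as $s\to\infty$. By Lemma \ref{lem-ode}, if $R(\la)$ is large, then $x$ is lit at time $t+T'$ for some universal $T'$. Hence each $y$ is lit at all times after $t+T'+(|y-x|+1)/c_0$. Another application of Lemma \ref{lem-ode} raises the level from $\la_0$ to $1-\ep$.

(ii) Let $\de=(1-\la_0)/3$. Choose $s\ge1$ with $\alpha_s\le\de$, and then $\rho$ with $\Pr(|X_s|>\rho-R(\la_0))\le\de$. By \eqref{linear},
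\[
\int_{B_\rho(x)}(1-u(t-1,y))dy\le\frac{e^K\ep_0}{p_1(\rho)}.
\]
Since $p_s(|\cdot|)$ is integrable, a small $\ep_0$ ensures that $P_s(1-u(t-1))\le3\de$ on $B_{R(\la_0)}(x)$. Thus $u(t-1+s)\ge\la_0$ on this ball, and (i) applies.
\end{proof}

Propagating solutions increase in time, up to a fixed delay.

\begin{lem}\label{lem-lag}
If $u$ is propagating, there is $T_0\ge1$ such that $u(T_0)\ge1-\ep_0$ on $S$ and
\begin{equation}\label{lag}
u(t+s)\ge u(t),\quad t\ge1,\ s\ge T_0.
\end{equation}
\end{lem}
\begin{proof}
The first property holds for all large $T_0$. If $\sup u_0<1$, then $u(s)\ge u_0$ for all large $s$, and \eqref{lag} follows by comparison.

Now let $S\subset B_r$. Choose $r'>r$ with $|B_{(r'-r)/2}|\ge2e^K|B_r|$. By \eqref{linear}, $\sup_{B_{r'}}u(1)<1$. By Theorem \ref{thm-spread}, $u(s)\to1$ locally uniformly. So for all large $s$, we have $u(s)\ge\frac12$ and $u(s+1)\ge u(1)$ on $B_{r'}$. If $|x|>r'$, then $B_{r'}\cap B_{|x|-r}(x)$ contains a ball of radius $(r'-r)/2$, and \eqref{linear} gives
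\[
u(s+1,x)\ge\tfrac12|B_{(r'-r)/2}|\,p_1(|x|-r)\ge e^K|B_r|\,p_1(|x|-r)\ge u(1,x).
\]
We conclude by comparison.
\end{proof}

\section{Residence time estimates}\label{sec-res}

In this section, we assume (H1)-(H3), and $u$ is a propagating solution. We fix $\ep\in(0,\min\{\theta_0,\ep_0\}]$, allow universal constants to depend on $\ep$, and set
\[
c=c_0/2.
\]
The symbol $C_*$ denotes constants which may depend also on $T_0$.

For $z\in\Z^d$, let $Q_z=z+[0,1)^d$. Given $\zeta\in(0,1-\theta_1)$, to be fixed in Lemma \ref{lem-cone}, we define the ignition time, the burning time and the residence time of $Q_z$ by
\begin{align*}
\tau(z)&=\inf\Big\{t\ge0\ \Big|\ \big|\{y\in Q_z: u(t,y)\ge\theta(y)+\zeta\}\big|\ge\zeta\Big\},\\
\beta(z)&=\inf\big\{t\ge1\ \big|\ u(t,y)\ge1-\ep_0\ \text{for some }y\in Q_z\big\},\\
D(z)&=\beta(z)-\tau(z).
\end{align*}
They are finite, since $u\to1$ locally uniformly. Ignition is defined through a measure, since neither $u$ nor $f$ need be continuous in $x$. Note that
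\begin{equation}\label{weak}
\int_{Q_z}f(y,u(t,y))dy\le2K\zeta,\quad t<\tau(z).
\end{equation}

The first lemma says that heat cannot appear far ahead of the ignited cubes.

\begin{lem}\label{lem-cone}
There are universal $L,h,\zeta>0$ such that, if $u(t,x)\ge\ep$, then either $\dist(x,S)\le L+ct$, or there is $z\in\Z^d$ with
\[
\tau(z)\le t-h\quad\text{and}\quad|z-x|\le L+c(t-\tau(z)).
\]
\end{lem}
\begin{proof}
Since $X_s/s\to0$ almost surely, there is $L_1$ such that
\begin{equation}\label{sigma}
\si=\inf\{s\ge0: |X_s|>L_1+cs/2\}\quad\text{satisfies}\quad\Pr(\si<\infty)\le\ep/4.
\end{equation}
Set $s_0=2L_1/c$, $h=\ep/(4K)$ and $L=L_1+\sqrt d$. Suppose that both alternatives fail at $(t,x)$, and let
\[
\Gamma(r)=\{(t',y): 0\le t'\le t,\ |y-x|\le r+c(t-t')\}.
\]
If $(t',y)\in\Gamma(L_1)$, $t'\le t-h$ and $y\in Q_z$, then $t'<\tau(z)$, so \eqref{weak} holds at time $t'$. We claim that $u<\ep$ on $\Gamma(0)$, which proves the lemma.

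We use induction over time steps of length $h$. Let $(t',y)\in\Gamma(0)$, and suppose that the claim holds at times up to $t'-h$. For $s<\si$ with $s\le t'$, the point $(t'-s,y+X_s)$ lies in $\Gamma(L_1)$. It lies in $\Gamma(0)$ if $s\ge s_0$ or $X_s=0$. Apply \eqref{FK} with $b=0$, $F=f(\cdot,u)$ and the stopping time $\min\{\si,t'\}$.

On the event $\si>t'$, the path ends outside $S$. So the first term in \eqref{FK} is at most $\ep/4$. The part of the integral with $s\le h$ is at most $Kh=\ep/4$. If $s>h$, and either $s\ge s_0$ or $X_s=0$, then the integrand vanishes by the induction hypothesis, since $\ep\le\theta_0$. What remains is at most
\[
\int_0^{s_0}\int_{\R^d}p_s(|y'|)\,\tilde F(s,y')\,dy'ds,
\]
where $\tilde F(s,y')=F(t'-s,y+y')$ if $h<s\le t'$ and $|y'|\le L_1+cs/2$, and $\tilde F=0$ otherwise. We have $0\le\tilde F\le K$. By \eqref{weak}, the integral of $\tilde F$ over $(0,s_0)\times\R^d$ is at most $C\zeta$ with $C$ universal. Since $p_s(|y'|)$ is integrable over this set, the displayed term is at most $\ep/4$ for a small universal $\zeta$. Hence $u(t',y)\le3\ep/4$.
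\end{proof}

Each $Q_z$ contains a point at which $u\ge\theta_0\ge\ep$ at some time in $[\tau(z),\tau(z)+h/2]$. We apply Lemma \ref{lem-cone} at that point. If $\tau(z)<1$, then $\dist(z,S)$ is bounded by a universal constant, by \eqref{linear}. After enlarging $L$, we arrive at the following alternative. Call $z$ \emph{terminal} if $\dist(z,S)\le L+c\tau(z)$. If $z$ is not terminal, then $\tau(z)\ge1$, and $z$ has a \emph{predecessor} $z'$, that is, a point of $\Z^d$ with
\begin{equation}\label{pred}
\tau(z')\le\tau(z)-h/2,\qquad|z'-z|\le L+c(\tau(z)-\tau(z')).
\end{equation}
A \emph{chain} is a sequence $z_0,z_1,\dots$ in which each term is a predecessor of the previous one. Its terms are distinct, and every $z$ starts a finite chain which stops at the first terminal point. We write $\tau_k,\beta_k,D_k$ for the values at $z_k$.

By Theorem \ref{thm-spread}(ii), there is a universal $T_1$ such that
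\begin{equation}\label{burn}
u(t,y)\ge1-\ep\quad\text{if}\quad t\ge\beta(z)+T_1+\frac{|y-z|}{c_0}\quad\text{or}\quad t\ge T_0+T_1+\frac{\dist(y,S)}{c_0}.
\end{equation}
Since $\ep\le\ep_0$, it follows that
\begin{equation}\label{beta}
\beta(z')\le\beta(z)+T_1+\frac{|z'-z|}{c_0}\quad\text{for all }z,z',
\end{equation}
and
\begin{equation}\label{terminal}
D(z)\le C_*-\tfrac12\tau(z)\quad\text{if $z$ is terminal}.
\end{equation}
Along a chain, \eqref{pred} gives
\begin{equation}\label{length}
|z_k-z_0|\le kL+c(\tau_0-\tau_k).
\end{equation}
Inserting this into \eqref{beta}, we find
\begin{equation}\label{defect}
D_0+\tfrac12(\tau_0-\tau_k)\le D_k+T_1+\frac{kL}{c_0}.
\end{equation}

The next lemma is the only place where (H3) is used.

\begin{lem}\label{lem-descent}
There are universal $N\in\mathbb N$ and $M>0$ with the following property. Let $z_0,\dots,z_N$ be a chain, let $\ell\ge0$, and suppose that
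\[
u(t+s)\ge u(t)-\zeta/2\quad\text{for all }t\ge\tau_N,\ s\ge\ell.
\]
If $D_0\ge M+\ell$, then $D_k>D_0+1$ for some $k\le N$.
\end{lem}
\begin{proof}
Let $A=2L+c_0(1+T_1)$ and $\kappa=\gamma(\min\{\zeta/2,\ep_0\})$. By Lemma \ref{lem-green}(i) and the monotonicity of $p_s$, we can choose $N$, and then $T$, so that
\begin{equation}\label{heat}
\kappa\zeta\sum_{k=1}^N\int_0^Tp_s(Ak+\sqrt d)\,ds>1.
\end{equation}
Set $M=T+2+T_1+AN/c_0$ and $t_1=\tau_0+\ell+1$.

Suppose that $D_0\ge M+\ell$ and $D_k\le D_0+1$ for all $k\le N$. Then \eqref{length} and \eqref{defect} give
\[
|z_k-z_0|\le Ak,\quad 1\le k\le N.
\]
By \eqref{beta}, $\beta_k\ge\beta_0-T_1-AN/c_0>t_1+T$. Hence $u<1-\ep_0$ on $[t_1,t_1+T]\times Q_{z_k}$.

On the other hand, there are a time in $[\tau_k,\tau_k+1]$ and a set $E_k\subset Q_{z_k}$ with $|E_k|\ge\zeta$ such that $u\ge\theta+\zeta$ on $E_k$ at that time. By assumption, $u\ge\theta+\zeta/2$ on $[t_1,\infty)\times E_k$. It follows from (H2) that $f(\cdot,u)\ge\kappa$ on $[t_1,t_1+T]\times E_k$. The sets $E_k$ are disjoint, and $E_k\subset B_{Ak+\sqrt d}(z_0)$. By Duhamel's formula, $u(t_1+T,z_0)$ is at least the left-hand side of \eqref{heat}. This contradicts $u\le1$.
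\end{proof}

\begin{thm}\label{thm-residence}
We have $D(z)\le C_*$ for all $z\in\Z^d$.
\end{thm}
\begin{proof}
Take a chain from $z$ which stops at its first terminal point, and let $D$ attain its maximum over this chain at $z_j$. If more than $N$ steps follow $z_j$, then $\tau_{j+N}\ge1$. By \eqref{lag}, Lemma \ref{lem-descent} applies to $z_j,\dots,z_{j+N}$ with $\ell=T_0$, and gives $D_j<M+T_0$. If at most $N$ steps follow $z_j$, then \eqref{terminal} and \eqref{defect} give $D_j\le C_*$.
\end{proof}

We now pass from residence times to widths.

\begin{lem}\label{lem-to-width}
Suppose that $D(z)\le\bar D$ whenever $\tau(z)\ge t_*$, where $\bar D,t_*\ge0$. Let $n=\lceil2(\bar D+T_1)/h\rceil$. Then
\[
W_\ep(t)\le nL+c_0(\bar D+T_1)
\]
for all $t$ larger than a constant depending only on $\bar D$, $t_*$, $T_0$ and universal constants.
\end{lem}
\begin{proof}
Let $u(t,x)\ge\ep$. If $\dist(x,S)\le L+ct$, then \eqref{burn} gives $u(t,x)\ge1-\ep$ for large $t$, since $c<c_0$. Otherwise, let $z_1$ be given by Lemma \ref{lem-cone}, and choose predecessors $z_2,z_3,\dots$. Stop at the first $k$ such that $z_k$ is terminal, or $\tau_k<t_*$, or $k=n$. We have
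\[
\tau_k\le t-kh/2,\qquad|z_k-x|\le kL+c(t-\tau_k).
\]
If $z_k$ is terminal, then $\dist(x,S)\le(n+1)L+ct$. If $\tau_k<t_*$, then $\beta_k\le t_*+C_*$ by Theorem \ref{thm-residence}, and $|z_k-x|\le nL+ct$. In both cases, \eqref{burn} again gives $u(t,x)\ge1-\ep$ for large $t$.

In the remaining case, $k=n$ and $\beta_n\le\tau_n+\bar D$. The number $r=c_0(t-\tau_n-\bar D-T_1)$ is nonnegative, and $u(t)\ge1-\ep$ on $B_r(z_n)$ by \eqref{burn}. Finally, $|z_n-x|-r\le nL+c_0(\bar D+T_1)$.
\end{proof}

\begin{cor}\label{cor-rough}
We have $W_\ep(t)\le C_*$ for $t\ge C_*$. Moreover, for all $t\ge0$,
\begin{equation}\label{rough}
u(t,x)\ge\ep\quad\Longrightarrow\quad u(t+s,y)\ge1-\ep\ \text{ whenever }\ s\ge C_*+|y-x|/c_0.
\end{equation}
\end{cor}
\begin{proof}
The first statement follows from Theorem \ref{thm-residence} and Lemma \ref{lem-to-width} with $t_*=0$. Together with Theorem \ref{thm-spread}(ii), it gives \eqref{rough} for $t\ge C_*$. At earlier times, $u(t,x)\ge\ep$ implies $\dist(x,S)\le C_*$ by \eqref{linear}, and we use \eqref{burn}.
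\end{proof}

\section{Proof of Theorem \ref{thm-width}}\label{sec-width}

We keep the assumptions of Section \ref{sec-res}. It remains to remove the dependence on $T_0$. To this end, we first show that the delay in \eqref{lag} disappears as $t\to\infty$.

For $t\ge1$, $\eta\in(0,1]$ and $s\ge0$, Duhamel's formula from time $t-\eta$ gives
\[
\|u(t+s)-u(t)\|_\infty\le\|P_{\eta+s}-P_\eta\|_{TV}+K(2\eta+s).
\]
By (P3) in Appendix \ref{app}, $u$ is therefore uniformly continuous in $t\ge1$, uniformly in $x$.

\begin{lem}\label{lem-monotone}
Statement {\rm(iii)} of Theorem \ref{thm-width} holds.
\end{lem}
\begin{proof}
Let $v^s(t,x)=u(t+s,x)-u(t,x)$. It solves $v_t=\LL v+bv$ with $|b|\le K$. Write $v_\pm=\max\{\pm v,0\}$ and set
\[
m(s)=\limsup_{t\to\infty}\|v^s_-(t)\|_\infty.
\]
The function $m$ is continuous, and it vanishes on $[T_0,\infty)$. Let $\si\ge0$ be the least number such that $m=0$ on $[\si,\infty)$. By \eqref{lag} and uniform continuity in time, it suffices to prove that $\si=0$. Suppose that $\si>0$, and let $\ep_1=\min\{\theta_0,(1-\theta_2)/3\}$.

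\paragraph{Step 1.} We show that there is $\de_1>0$ such that $v^\si(t,x)\ge\de_1$ whenever $t$ is large and $u(t,x)\in[\ep_1,1-\ep_1]$.

Let $\de=\ep_1e^{-K\si}/4$. Choose $\rho$ so large that the measure
\[
\nu=\alpha_\si\de_0+\min\{p_\si(|y|),\rho\}\mathbf 1_{B_\rho}(y)dy\le P_\si
\]
has mass at least $1-\de$. By \eqref{linear}, $[\nu*u(t-\si)](x)\ge3\de$. Since $u(t,x)<1-\de$, \eqref{rough} provides an integer $n\ge2$, independent of $(t,x)$, such that $u(t-n\si)<\de$ on $B_\rho(x)$. Therefore
\[
\sum_{j=2}^n[\nu*v^\si(t-j\si)](x)=\big[\nu*(u(t-\si)-u(t-n\si))\big](x)\ge2\de,
\]
and one of the terms is at least $2\de/n$. There is $c'>0$ such that $P_{j\si}\ge c'\nu$ for $2\le j\le n$, because $\alpha_{j\si}=\alpha_\si^j$ and $p_{j\si}(\rho)>0$. For the chosen $j$, \eqref{FK} gives
\[
v^\si(t,x)\ge e^{-Kn\si}c'\,\frac{2\de}n-e^{Kn\si}\|v^\si_-(t-j\si)\|_\infty.
\]
The claim follows from $m(\si)=0$.

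\paragraph{Step 2.} Let $s<\si$ be close to $\si$, and write $v=v^s$. By Step 1 and uniform continuity, for all large $t$ we have $v\ge-2\ep_1$ everywhere, and $v\ge0$ where $u\in[\ep_1,1-\ep_1]$. At a point where $v<0$, the values $u(t,x)$ and $u(t+s,x)$ thus lie both in $[0,\theta_0]$ or both in $[\theta_2,1]$. Hence $b\le0$ there. Where $v\ge0$, we write $bv=-Kv+F$ with $F\ge0$. So $v$ solves an equation with nonpositive potential and nonnegative source, and \eqref{FK} yields
\begin{equation}\label{kato}
v_-(t)\le P_rv_-(t-r)\quad\text{whenever $r\ge0$ and $t-r$ is large}.
\end{equation}

\paragraph{Step 3.} Fix a small $\de>0$, and call $(t',y)$ bad if $v(t',y)<-\de$. At a bad point, $u(t',y)>\de$ and $u(t'+s,y)<1-\de$. Let $r$ exceed the constant $C_*$ in \eqref{rough} for the level $\de$. Then the sets
\[
\{t-r\}\times B_{c_0r/4}(x)\quad\text{and}\quad\{t-3r\}\times B_{3c_0r/4}(x)
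\]
cannot both contain a bad point. Applying \eqref{kato} with $r$ or with $3r$, we obtain
\[
m(s)\le\de+\max_{r'\in\{r,3r\}}\Pr(|X_{r'}|>c_0r'/4).
\]
Let $r\to\infty$ and then $\de\to0$. We find that $m=0$ in a left neighborhood of $\si$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-width}]
It suffices to consider $\ep$ as in Section \ref{sec-res}. We claim that $D(z)\le M+1$ whenever $\tau(z)$ is large. If not, then
\[
D^*=\limsup_{\tau(z)\to\infty}D(z)>M,
\]
and $D^*$ is finite by Theorem \ref{thm-residence}. Take $z_0$ with $\tau_0$ large and $D_0>\max\{M,D^*-\frac12\}$, and start a chain there.

If $z_k$ were terminal for some $k\le N$, then \eqref{terminal} and \eqref{defect} would give $\tau_0\le C_*$. So the chain extends to $z_N$. By \eqref{defect} and Theorem \ref{thm-residence}, $\tau_N\ge\tau_0-C_*$. By Lemma \ref{lem-monotone}, we may apply Lemma \ref{lem-descent} with $\ell=0$. It gives $k\le N$ with $D_k>D^*+\frac12$. Since $\tau_k$ is arbitrarily large, this contradicts the definition of $D^*$.

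Statement (i) now follows from Lemma \ref{lem-to-width} with $\bar D=M+1$. Statement (ii) follows from (i) and Theorem \ref{thm-spread}(ii).
\end{proof}

\section{Proof of Theorem \ref{thm-regularity} and Corollary \ref{cor-entire}}\label{sec-reg}

With the residence time under control, we can use the argument of \cite{SS}. The kernel $J$ is bounded, integrable and radially nonincreasing. Its superlevel sets are balls, and $|B_r\triangle B_r(y)|\le C_d|y|(1+r^d)$. Integrating over the levels, we get $\|J(\cdot+y)-J\|_1\le C_J|y|$ for some constant $C_J$.

\begin{proof}[Proof of Theorem \ref{thm-regularity}]
We may assume that $|x-y|\le1$. The function $q(t)=u(t,x)-u(t,y)$ solves the scalar equation
\[
q'=-(1-b(t))q+F(t),\qquad b(t)=\frac{f(x,u(t,x))-f(x,u(t,y))}{q(t)},
\]
where $b=0$ if $q=0$. Here $|b|\le K$ and $|F|\le(C_J+K)|x-y|$. Let $\ep=\min\{\theta_0,1-\theta_2,\ep_0\}$, and set
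\begin{align*}
t_{\rm first}&=\inf\{t\ge0\mid\max\{u(t,x),u(t,y)\}\ge\ep\},\\
t_{\rm last}&=\inf\{t\ge0\mid\min\{u(t',x),u(t',y)\}\ge1-\ep\ \text{for all }t'\ge t\}.
\end{align*}
By (H2), $b\le0$ outside $[t_{\rm first},t_{\rm last}]$. Suppose that the part of this interval in $[t_0,\infty)$ has length at most $T$. Then $\int_s^t(b-1)\le KT-(t-s)$ for $t\ge s\ge t_0$, and variation of constants gives
\begin{equation}\label{voc}
|q(t)|\le e^{KT}\big(e^{-(t-t_0)}|q(t_0)|+(C_J+K)|x-y|\big),\quad t\ge t_0.
\end{equation}
By \eqref{rough}, we may take $t_0=0$ and $T=C_*$. This proves \eqref{lipschitz}, with $C$ depending on $u$ only through $T_0$.

If $t_{\rm first}\ge t_\ep$, then $t_{\rm last}-t_{\rm first}\le T_\ep+1/c_0$ by Theorem \ref{thm-width}(ii). Otherwise, $t_{\rm last}\le t_\ep+C_*$. So \eqref{voc} also holds with $t_0=t_\ep+C_*$ and the universal constant $T=T_\ep+1/c_0$. If $u_0$ is Lipschitz, then so is $u(t_0)$, and the last assertion follows.
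\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-entire}]
Fix $\la\in(\theta_1,1)$, and let $u^n$ be the solution starting from $\la\mathbf 1_{B_{R(\la)}(ne_1)}$. By Theorem \ref{thm-spread}(i), $u^n$ is propagating, and $T_0$ can be chosen independently of $n$. So the constants in Corollary \ref{cor-rough} and in \eqref{lipschitz} do not depend on $n$.

For large $n$, let $t_n$ be the first time at which $u^n(t_n,0)=\theta_0$. By \eqref{linear}, $t_n\to\infty$. By \eqref{lipschitz} and the bound $|u^n_t|\le1+K$, a subsequence of $u^n(t_n+\cdot,\cdot)$ converges locally uniformly to a Lipschitz function $u$. By dominated convergence, $u$ solves \eqref{eqn-conv} on $\R\times\R^d$. Applying Corollary \ref{cor-rough} to $u^n$ at the level $\ep/2$, we see that $u$ has bounded width and satisfies \eqref{rough} for all $t\in\R$ and all small $\ep$. Since $u(0,0)=\theta_0$, the limits as $t\to\pm\infty$ follow from \eqref{rough}.
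\end{proof}

\section{Proof of Theorem \ref{thm-sharp}}\label{sec-sharp}

In this section, (H1) holds and (H3) fails. In particular, $d\ge3$. We write $x=(x',x_d)$ and $X_t=(X_t',X_t^d)$. For nonnegative $\phi\in C_c^\infty(\R^{d-1})$, let
\[
U\phi(x')=\E\int_0^\infty\phi(x'+X'_s)ds.
\]
By Lemma \ref{lem-green}(ii), $U\phi$ is bounded and tends to $0$ as $|x'|\to\infty$.

Fix $\theta<\la_1<\la_2<1$. Let $g$ be smooth on $[0,1]$, positive on $(\theta,\la_2)$, zero elsewhere, and constant near $\la_1$. Let $K_g$ be its Lipschitz constant. Apply Lemma \ref{lem-step} at the level $\la_1$, and set $c_1=1/T_g$. Choose $\chi\in C_c^\infty(\R^{d-1})$ with $0\le\chi\le1$ and $\chi=1$ for $|x'|\le\rho_g$.

Set $\ep=\frac13\min\{\theta,1-\la_2\}$ and $c=c_1/4$. Choose $\rho_1$ such that $K_gU\chi\le\ep$ for $|x'|\ge\rho_1$. Choose a nonnegative $\phi\in C_c^\infty(\R^{d-1})$ with $\phi=1$ for $|x'|\le\rho_1$. Let $L_1$ and $\si$ be as in \eqref{sigma} for these values of $\ep$ and $c$, and let $s_0=2L_1/c$. Finally, fix $\zeta>0$ with
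\[
\zeta\,(s_0+\sup U\phi)\le\ep/2.
\]
We define
\[
f(x,u)=\chi(x')g(u)+f_0(u),
\]
where $f_0$ is smooth, positive on $(\theta,1)$, zero elsewhere, nonincreasing near $1$, and satisfies
\[
f_0\le\zeta\ \text{ on }[0,1],\qquad f_0'\ge2\ \text{ on }[\la_1-\de,\la_1+\de].
\]
Here $\de>0$ is so small that such an $f_0$ exists and $g$ is constant on $[\la_1-\de,\la_1+\de]$. Then (H2) holds.

Let $u$ be a propagating solution with bounded $S$. It tends to $1$ locally uniformly, so the origin is lit at some time. Applying Lemma \ref{lem-step} along the $x_d$-axis, we find
\begin{equation}\label{precursor}
u(t,x_t)\ge\la_1\quad\text{for all large }t,\qquad\text{where }x_t=(0,\tfrac34c_1t).
\end{equation}
The next lemma shows that this precursor does not burn.

\begin{lem}\label{lem-upper}
There is $R_1$ such that $u\le\la_2+\ep$ on $\Gamma=\{(t,x): t\ge0,\ |x|\ge R_1+ct\}$. At points of $\Gamma$ with $|x'|\ge\rho_1$, we have $u\le2\ep$.
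\end{lem}
\begin{proof}
Write $\chi g(u)=b\,(\la_2-u)$, where $0\le b(t,x)\le K_g\chi(x')$. Then $u=q+v$, where
\[
q_t=\LL q-bq+\la_2b,\quad q(0)=0,\qquad\quad v_t=\LL v-bv+f_0(u),\quad v(0)=u_0.
\]
By \eqref{FK},
\[
q(t,x)=\la_2\,\E\Big[1-e^{-\int_0^tb(t-s,x+X_s)ds}\Big],
\]
so $0\le q\le\min\{\la_2,K_gU\chi\}$ and $0\le v\le1$. Choose $R_1$ with $S\subset B_{R_1-L_1-1}$. It suffices to show that $v\le\ep$ on $\Gamma$.

We use induction over time steps of length $s_0$. Let $(t,x)\in\Gamma$, and suppose that the bound holds at times up to $t-s_0$. If $s_0\le s\le t$ and $s<\si$, then $(t-s,x+X_s)\in\Gamma$. At this point, $u\le2\ep<\theta$ unless $|x'+X'_s|<\rho_1$. Hence $f_0(u)\le\zeta\phi(x'+X'_s)$ there. If $\si>t$, then $x+X_t\notin S$. Applying \eqref{FK} with the stopping time $\min\{\si,t\}$, we obtain
\[
v(t,x)\le\Pr(\si<\infty)+\zeta s_0+\zeta U\phi(x')\le\ep.\qedhere
\]
\end{proof}

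\begin{proof}[Proof of Theorem \ref{thm-sharp}]
(i) We have $\la_1>\ep$ and $\la_2+\ep<1-\ep$. By \eqref{precursor} and Lemma \ref{lem-upper}, $W_\ep(t)\ge\frac12c_1t-R_1$ for all large $t$.

(ii) Write the equation as $u_t=w-k(x,u)$, with $w=J*u$ and $k(x,u)=u-f(x,u)$. Then $k_u\le-1$ on $[\la_1-\de,\la_1+\de]$. We claim that, for $|x|$ large,
\begin{equation}\label{jump}
u(t,x)\ge\la_1\quad\Longrightarrow\quad u(t+T_0+1,x)\ge\la_1+\de.
\end{equation}
By \eqref{linear}, $u(\cdot,x)<\la_1-\de$ on $[0,1]$ if $|x|$ is large. Let $t_0\in(1,t]$ be the first time at which $u(t_0,x)=\la_1-\de$. Then $u_t(t_0,x)\ge0$, so $w(t_0,x)\ge k(x,\la_1-\de)$. For $t'\ge t+T_0$, \eqref{lag} gives $u(t',x)\ge\la_1$ and $w(t',x)\ge w(t_0,x)$. Therefore $u_t(t',x)\ge\de$ whenever $t'\ge t+T_0$ and $u(t',x)\le\la_1+\de$. This proves \eqref{jump}.

Suppose that (ii) fails for some $\eta>0$. Then $|u(t,x)-u(t,y)|\le\de$ for $|x-y|\le\eta$ and all large $t$. Fix $n$ with $n\eta\ge\rho_1$. Starting from \eqref{precursor} and using \eqref{jump} $n$ times, we find
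\[
u\big(t+n(T_0+1),\,x_t+n\eta e_1\big)\ge\la_1
\]
for all large $t$. But this point lies in $\Gamma$ for large $t$, and so $u\le2\ep<\la_1$ there by Lemma \ref{lem-upper}. This contradiction completes the proof.
\end{proof}

\appendix

\section{The dispersal process}\label{app}

Assume (H1). The process $X_t$ is rotation invariant, and $\E e^{i\xi\cdot X_t}=e^{-t\Psi(|\xi|)}$. We use the following standard facts.

\begin{itemize}
\item[(P1)] For $t>0$, $P_t=\alpha_t\de_0+p_t(|y|)dy$ with $p_t$ nonincreasing (see \cite{Wa}). Here $\alpha_t=e^{-t\int J}$ if $a=0$ and $J$ is integrable, and $\alpha_t=0$ otherwise (see \cite[Section 27]{Sato}). Since $a>0$ or $J>0$ near the origin, $P_t$ has full support, and so $p_t>0$.

\item[(P2)] $\E|X_1|<\infty$ and $\E X_1=0$. Hence $X_t/t\to0$ almost surely (see \cite[Theorem 36.5]{Sato}).

\item[(P3)] For $\eta>0$, $\|P_{\eta+s}-P_\eta\|_{TV}\to0$ as $s\to0^+$. If $\alpha_\eta>0$, this holds because $\alpha_s\to1$. Otherwise, it follows from the continuity of translations in $L^1$.
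\end{itemize}

\begin{lem}\label{lem-hit}
For $r,\de>0$, there are $R,T$ such that, for every $y\in B_{R+r}$,
\[
\Pr(y+X_s\in B_R\ \text{for some }s\le T)\ge1-\de.
\]
\end{lem}
\begin{proof}
The first coordinate $X^1$ is symmetric and nondegenerate, so it is almost surely unbounded below. Hence there are $T$ and $\rho$ such that, with probability at least $1-\de$, some $s\le T$ satisfies $X^1_s\le-r-1$ and $|X_s|\le\rho$. By rotation invariance, we may take $y=\varrho e_1$ with $R\le\varrho\le R+r$. At such a time $s$, and for $R$ large,
\[
|y+X_s|^2\le(\varrho-r-1)^2+\rho^2\le(R-1)^2+\rho^2\le R^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem-green}
Let $G(r)=\int_0^\infty p_t(r)dt\in(0,\infty]$.
\begin{itemize}
\item[\rm(i)] If (H3) holds, then $\int_r^\infty G(s)ds=\infty$ for every $r>0$.
\item[\rm(ii)] If (H3) fails, then for each nonnegative $\phi\in C_c^\infty(\R^{d-1})$, the function $U\phi$ is bounded and tends to $0$ at infinity.
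\end{itemize}
\end{lem}
\begin{proof}
For $d\ge2$, Fourier inversion gives
\begin{equation}\label{fourier}
\E\,\phi(x'+X_t')=(2\pi)^{1-d}\int_{\R^{d-1}}e^{ix'\cdot\xi}\,\hat\phi(\xi)\,e^{-t\Psi(|\xi|)}d\xi.
\end{equation}
If (H3) fails, then $\hat\phi/\Psi$ is integrable on $\R^{d-1}$. Integrating \eqref{fourier} in $t$ and using the Riemann--Lebesgue lemma, we obtain (ii).

Suppose now that (H3) holds. Choose $\phi$ supported in the unit ball, with $0\le\phi\le1$, $\hat\phi\ge0$ and $\hat\phi(0)>0$. By \eqref{fourier} with $x'=0$, the expected time that $X$ spends in the cylinder $\{|x'|\le1\}$ is infinite. For $d=1$, we take the cylinder to be $\R$, and the same statement is trivial.

Assume that $\int_r^\infty G<\infty$ for some $r$. Since $G$ is nonincreasing, the expected time in $\{|x'|\le1,\ |x_d|\ge r\}$ is finite. The rest of the cylinder lies in $B_{r+1}$. Take $y$ with $|y|=2r+3$. Then
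\[
\Pr(|X_t|\le r+1)\,\Pr(X_1\in B_1(y))\le\Pr(X_{t+1}\in B_{r+2}(y)).
\]
The integral of the right-hand side over $t>0$ is at most $|B_{r+2}|\,G(r+1)$, which is finite. So the expected time in $B_{r+1}$ is finite as well, a contradiction.
\end{proof}

\end{document}
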